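\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{result}{Result}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\title{Nontrivial extremal orthogonal arrays have bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orthogonal array with $s$ distinct Hamming distances has strength $t\leq 2s$, and Gavrilyuk and Suda call it \emph{extremal} if $t\geq 2s-1$. We prove that there is an absolute constant $\delta>0$ such that $t\leq(2-\delta)s$ for every orthogonal array of sufficiently large degree $s$, of any length and over any alphabet, except for the binary even-weight and odd-weight codes. In particular, these codes are the only extremal orthogonal arrays of large degree.

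We also show that the conjecture of Mukerjee and Kageyama on tight binary orthogonal arrays of strength $t\geq 8$ holds whenever $t\equiv0,1\pmod 4$ or $t\leq 13$, and that it can fail for only finitely many parameter sets.
\end{abstract}

\maketitle

\section{Introduction}

A set $C\subseteq[q]^n$, $q\geq2$, is an \textbf{orthogonal array} of \textbf{strength} $t\leq n$, or a \textbf{$t$-design} in the Hamming scheme $H(n,q)$, if its projection to any $t$ coordinates takes all $q^t$ values equally often. The \textbf{degree} $s$ of $C$ is the number of nonzero Hamming distances between its words. Put
\[
R_j(y)=\sum_{i=0}^j\binom{y}{i}(q-1)^i .
\]
Rao \cite{R} proved that a $2e$-design has at least $R_e(n)$ words and a $(2e+1)$-design at least $qR_e(n-1)$ words. A design attaining the relevant bound is \textbf{tight}. Delsarte \cite{D} proved that $|C|\leq R_s(n)$, which gives the basic inequality $t\leq 2s$. He also showed that if $t\geq 2s-2$, then the distances define an $s$-class association scheme on $C$, the \textbf{Delsarte scheme}.

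The words of $H(n,2)$ whose weights have a prescribed parity form a \textbf{parity code}. It is a tight design of strength $n-1$ and degree $\lfloor n/2\rfloor$, so $t\leq2s$ cannot be improved without excluding these codes. Tight designs of strength $4$ to $7$ are classified; see \cite{GSV} and the summary in \cite{GS}. For larger strength the following is known.

\begin{result}\label{res:tight}
\begin{itemize}
\item[$(1)$] {\rm(Hong \cite{H})} No tight $2e$-design exists for $e\geq3$ and $q\geq3$.
\item[$(2)$] {\rm(Mukerjee and Kageyama \cite{MK})} A tight $t$-design in $H(n,2)$ with $8\leq t\leq13$ and $n\leq10^9$ has $n=t+1$.
\end{itemize}
\end{result}

Mukerjee and Kageyama conjectured that $n=t+1$ for every tight binary design of strength $t\geq8$.

Gavrilyuk and Suda \cite{GS} studied the larger class of \textbf{extremal} orthogonal arrays, the $(2s-1)$-designs of degree $s$. They obtained the following necessary conditions.

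\begin{result}\label{res:GS}
Let $C$ be an extremal orthogonal array in $H(n,q)$ with distances $n-x_1>\dots>n-x_s$. Then its Delsarte scheme has a fission with $2s-1$ or $2s$ classes, and
\[
\frac{(s-1)(n-s)}{q}\leq\sum_{i=1}^sx_i-\binom s2\leq\frac{s(n-s)}{q}.
\]
The lower bound is attained exactly when $x_1=0$, and the upper bound exactly when $C$ is a tight $2s$-design.
\end{result}

These conditions do not bound $s$. For linear codes over finite fields with $t\geq2s-2$, a bound follows from the nonexistence theorems for perfect and uniformly packed codes, applied to the dual code; see van Tilborg \cite{vT}. That approach uses the fact that $|C|$ is a prime power. We know of no earlier bound for general extremal arrays, or even for tight binary arrays.

Our main result (Theorem~\ref{thm:main}) improves the constant in Delsarte's inequality. There are absolute constants $\delta>0$ and $s_0$ such that every orthogonal array of degree $s\geq s_0$, other than a parity code, satisfies
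\[
t\leq(2-\delta)s .
\]
Thus for large $s$ the arrays in Result~\ref{res:GS} are precisely the parity codes. The same holds under the weaker assumption $t\geq 2s-2$ of Delsarte's theorem. Our second result (Theorem~\ref{thm:tight}) proves the Mukerjee--Kageyama conjecture for all $t\equiv0,1\pmod4$, removes the restriction $n\leq10^9$ from Result~\ref{res:tight}(2), and shows that the conjecture has at most finitely many exceptional pairs $(n,t)$.

We have not computed $\delta$ or $s_0$; the proof gives a very small $\delta$ and a very large $s_0$. The classification of extremal arrays of small degree therefore remains open, as do the finitely many remaining cases of the conjecture.

The proof compares $|C|$ with the $s$ products $\prod_{j\neq i}(x_i-x_j)$. Up to controlled factors, each product divides $|C|$ and has size at least about $|C|^{1/2}$ on average. Divisibility conditions of this kind go back to Calderbank and Goethals \cite{CG} for $t\geq2s-2$. The new step is to show that the greatest common divisor of such a product with $|C|$ is on average not much larger than $|C|^{1/3}$. For this we use an auxiliary polynomial, in the spirit of Stepanov's method \cite{St}. Short arrays are excluded by means of primes in short intervals, a tool that Xiang \cite{X} used in classifying tight block designs.

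Section~\ref{sec:prelim} collects identities and divisibility conditions. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:tight} treats tight binary arrays.

\section{Preliminaries}\label{sec:prelim}

We write $(y)_j=y(y-1)\cdots(y-j+1)$, and $v_p$ for the $p$-adic valuation. For a polynomial $F$, $v_p(F)$ is the least valuation of a coefficient; it is additive on products by Gauss's lemma. Throughout, $M=n-1$ and $N=|C|$.

\subsection{Krawtchouk polynomials}
For $a>0$ define polynomials $K_j=K_j^{(a)}$, of degree exactly $j$, by
\[
\sum_{j\geq0}K_j(x)z^j=(1+az)^x(1-z)^{M-x}.
\]
Differentiating in $z$ and comparing coefficients gives
\begin{align}
(j+1)K_{j+1}(x)&=\big((a+1)x-M-(a-1)j\big)K_j(x)-a(M-j+1)K_{j-1}(x),\label{eq:rec}\\
(M-x)K_j(x+1)&=(M-x-j)K_j(x)+a(M-j+1)K_{j-1}(x),\label{eq:sh1}\\
(M-x)K_{j-1}(x+1)&=-jK_j(x)+a(x-j+1)K_{j-1}(x).\label{eq:sh2}
\end{align}
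From now on $K_j$ means $K_j^{(q-1)}$, and $\widetilde K_j$ means $K_j^{(1/(q-1))}$. The $K_j$ are integer-valued and have leading coefficient $q^j/j!$. Let $Y$ be a binomial random variable with parameters $(M,1/q)$. Then $K_0,\dots,K_M$ are orthogonal for the law of $Y$, with
\[
h_j:=\E K_j(Y)^2=\binom Mj(q-1)^j .
\]
The generating function also shows that $K_j(n)=R_j(n)$, and that $\E K_j(X)=1$ if $X$ is binomial with parameters $(n,1/q)$.

\subsection{Designs and their annihilator polynomials}
Let $C$ be a $t$-design in $H(n,q)$ with degree $s$, where $s<t\leq2s$. Let $x(u,w)$ be the number of coordinates in which $u$ and $w$ agree, and let $x_1<\dots<x_s$ be its values on pairs of distinct words of $C$. We call the $x_i$ the \textbf{nodes}; they lie in $[0,M]$. Set
\[
k=2s-t,\qquad m=s-k,\qquad P(x)=\prod_{i=1}^s(x-x_i),\qquad G=\frac{q^s}{m!}P .
\]
Part (1) below is the standard quadrature formula of a design; see \cite{L}.

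\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item There are $\omega_i>0$ with $\sum_i\omega_if(x_i)=\E f(Y)$ whenever $\deg f\leq t-1$.
\item $G=\sum_{j=m}^sg_jK_j$, where $g_j$ is an integer multiple of $j!/m!$ and $|g_j|\leq3^s(qn)^k$.
\item The integer $g=\sum_jg_j$ is nonzero, and $\binom nm$ divides $g(N-R_m(n))$.
\item If $k\geq1$, then for each $i$ there is an integer $\gamma_i$ with $0<|\gamma_i|\leq3^s(qn)^k$ such that $q^sP'(x_i)$ divides $N\,m!\,(q-1)^{m+1}\gamma_i$. If $k=1$, one can take $\gamma_i=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $u\in C$ and a coordinate $a$. Let $C'$ be the set of the $N(q-1)/q$ words $w\in C$ with $w_a\neq u_a$. These words are uniformly distributed on any $t-1$ of the other $M$ coordinates. Hence the mean of $f(x(u,w))$ over $C'$ is $\E f(Y)$. Now average over $u$ and $a$.

(2) Put $\pi_j=j!K_j$. By \eqref{eq:rec},
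\begin{equation}\label{eq:mult}
q(x-x_i)\pi_j=\pi_{j+1}+\big(M+(q-2)j-qx_i\big)\pi_j+(q-1)j(M-j+1)\pi_{j-1}.
\end{equation}
For $j\leq M$, the last two coefficients are integers of absolute value at most $qn$ and $(qn)^2$. By induction, a product of $d\leq s$ factors $q(x-x_i)$ equals $\sum_jc_j\pi_j$ with $c_j\in\Z$ and $|c_j|\leq3^d(qn)^{d-j}$. Apply this to $q^sP$. By (1), $P$ is orthogonal to all polynomials of degree less than $m$, so $c_j=0$ for $j<m$. Take $g_j=c_jj!/m!$.

(3) Summing $G(x(u,w))$ over $w\in C$ gives $G(n)=N\,\E G(X)=Ng$. So $g\neq0$, and
\begin{equation}\label{eq:size}
g\big(N-R_m(n)\big)=\sum_{j=m}^sg_j\sum_{i=m+1}^j\binom ni(q-1)^i .
\end{equation}
For $m<i\leq j$, the integer $\frac{j!}{m!}\binom ni=\frac{j!}{i!}\binom nm(n-m)_{i-m}$ is divisible by $\binom nm$.

(4) Write $F=q^{s-1}P/(x-x_i)=\sum_{l<s}c_l\pi_l$, with $c_l$ bounded as in the proof of (2). Let $\chi_b(w)=q-1$ if $w_b=u_b$, and $\chi_b(w)=-1$ otherwise. Put $\chi_A=\prod_{b\in A}\chi_b$ for sets $A$ of coordinates other than $a$. On $C'$ we have $K_l(x(u,w))=\sum_{|A|=l}\chi_A(w)$. Under the uniform distribution the $\chi_A$ are orthogonal, with mean square $(q-1)^{|A|}$. If $|A|=l\leq m$, then $s-1+l\leq t-1$, and so
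\[
\sum_{w\in C'}F(x(u,w))\chi_A(w)=\frac{N(q-1)}{q}\,c_l\,l!\,(q-1)^l .
\]
Each term on the left is a multiple of $F(x_i)=q^{s-1}P'(x_i)$. It therefore suffices to show that $c_m$ or $c_{m-1}$ is nonzero, and to take this coefficient as $\gamma_i$.

By (1), $c_0=\omega_iF(x_i)\neq0$. If $c_m=c_{m-1}=0$, then by \eqref{eq:mult} the component of $q(x-x_i)F=q^sP$ in the span of $\pi_0,\dots,\pi_{m-1}$ is $q(x-x_i)\sum_{l\leq m-2}c_l\pi_l\neq0$. This contradicts (2). If $k=1$, then $c_m=c_{s-1}=1$.
\end{proof}

\subsection{Integer-valued polynomials}\label{sec:int}
Let $L=\operatorname{lcm}(1,\dots,s)$; Chebyshev's estimate gives $\log L=O(s)$. Let $\cR$ be the ring of all $F\in\Q[x]$ such that $F(\tau+Lz)\in\Z[z]$ for every $\tau\in\Z$. It contains $\Z[x]$, and it is closed under integer shifts and under $F\mapsto LF'$.

Let $F$ be integer-valued of degree at most $s$, and let $\tau\in\Z$. Then $F(\tau+y)$ is an integer combination of the $\binom yj$ with $j\leq s$. For $j\geq1$ we have $\binom yj=\frac yj\binom{y-1}{j-1}=\frac yj\prod_{b=1}^{j-1}(\frac yb-1)$. It follows that
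\begin{equation}\label{eq:int}
F\in\cR,\qquad\text{and}\qquad L\,\frac{F(x)-F(\tau)}{x-\tau}\ \text{ is integer-valued}.
\end{equation}

\begin{lemma}\label{lem:gcd}
If $p$ is a prime dividing $N$ and $\tau\in\Z$, then
\[
\min\{v_p(K_m(\tau)),v_p(K_{m-1}(\tau))\}\leq v_p\big(L^2q^{2m}(q-1)^mg\big).
\]
\end{lemma}
\begin{proof}
The Christoffel--Darboux formula reads
\[
\sum_{j<m}\frac{K_j(\tau)K_j(y)}{h_j}=\frac{m}{qh_{m-1}}\cdot\frac{K_m(\tau)K_{m-1}(y)-K_{m-1}(\tau)K_m(y)}{\tau-y}.
\]
Put $y=Y$ and take expectations; the left side becomes $1$. By \eqref{eq:int} and $\E\binom Yj=\binom Mjq^{-j}$, the number $Lq^mh_{m-1}/m$ is an integer combination of $K_m(\tau)$ and $K_{m-1}(\tau)$. This number divides $Lq^m(q-1)^m\binom nm$. So it suffices to prove $v_p\binom nm\leq v_p(Lq^mg)$.

Choose $j\in[0,m-1]$ maximizing $v_p(n-j)$. Then $v_p\binom nm\leq v_p(n-j)$, so we may assume $v_p(n-j)>v_p(Lq^m)$. Since $R_m(j)=q^j$, \eqref{eq:int} gives $v_p(R_m(n)-q^j)>v_p(q^m)$. Hence $v_p(R_m(n))=v_p(q^j)$. On the other hand $v_p(N)>v_p(q^j)$, because $p\mid N$ and $q^t\mid N$. Thus $v_p(N-R_m(n))=v_p(q^j)$, and Lemma~\ref{lem:basic}(3) applies.
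\end{proof}

\section{Strength and degree of orthogonal arrays}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
There are absolute constants $\delta>0$ and $s_0$ with the following property. If $C$ is a $t$-design in $H(n,q)$ with degree $s\geq s_0$, then either $t\leq(2-\delta)s$, or $q=2$ and $C$ is a parity code.
\end{theorem}

\begin{corollary}
Apart from the parity codes, orthogonal arrays with $t\geq2s-2$ have bounded degree. In particular, for every sufficiently large $s$, the extremal orthogonal arrays of degree $s$ are exactly the parity codes of lengths $2s$ and $2s+1$.
\end{corollary}

We take $\delta$ sufficiently small, and then $s$ sufficiently large in terms of $\delta$. \emph{All implied constants are absolute; in particular, they do not depend on $\delta$.} Suppose that $C$ is a counterexample. Lowering $t$ if necessary, we may assume that
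\[
k=2s-t=\lceil\delta s\rceil .
\]
Since $n\geq t>s$, we have $3^s\leq n^k$. Hence $L$, $g$, the $g_j$ and the $\gamma_i$ have absolute value at most $(qn)^{O(k)}$.

\subsection{The alphabet size}

\begin{lemma}\label{lem:q}
We have $\log q=O(\sqrt\delta\log n)$. In particular, $q\leq\sqrt n$.
\end{lemma}
\begin{proof}
Let $0\leq i\leq m$ and $a=m-i$. The $a$-th forward difference of $P$ at $0$ is divisible by $a!$, and that of $K_j$ equals $(-1)^{j-a}q^a\binom{M-a}{j-a}$. By Lemma~\ref{lem:basic}(2), $q^i$ divides $\frac{m!}{a!}\sum_j(-1)^jg_j\binom{M-a}{j-a}$. Multiplying by $(i+k)!/i!$, we find that $q^i$ divides $\binom mi\Pi_i\Gamma(i)$, where
\[
\Pi_i=\prod_{l=1}^i(M-m+l),\qquad\Gamma(i)=\sum_{j=m}^s(-1)^jg_j(M-m)_{j-m}(i+k)_{s-j}.
\]
Here $\Gamma$ is a polynomial in $i$ of degree at most $k$, and $|\Gamma(i)|\leq(qn)^{O(k)}$. It is not the zero polynomial, since $g_s(M-m)_k\neq0$. So we can choose $i_1\in[\sqrt\delta s,3\sqrt\delta s]$ and $i_2\in[s/2,m]$ with $\Gamma(i_1)\Gamma(i_2)\neq0$.

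Let $p\mid q$ be a prime. Put $a_p=v_p(q)-\frac1{p-1}$ and $\lambda(i)=\max_{1\leq l\leq i}v_p(M-m+l)$. Since $v_p(\Pi_i)\leq\frac i{p-1}+\lambda(i)$, we have
\[
i\,a_p\leq v_p\Big(\binom mi\Gamma(i)\Big)+\lambda(i).
\]
If $\lambda(i_2)=\lambda(i_1)$, then $\lambda(i_2)\leq v_p(\Pi_{i_1})$. Otherwise $p^{\lambda(i_1)}$ divides two of the consecutive factors of $\Pi_{i_2}$, so $\lambda(i_1)\leq v_p(L)$. In both cases
\[
a_p\leq\frac1{i_2}v_p\Big(\binom m{i_2}\Gamma(i_2)\Pi_{i_1}\Big)+\frac1{i_1}v_p\Big(\binom m{i_1}\Gamma(i_1)L\Big).
\]
Multiply by $\log p$ and sum over $p\mid q$. The left side becomes at least $\frac12\log(q/2)$, and the right side is $O(\sqrt\delta\log(qn))$. The lemma follows.
\end{proof}

\subsection{Short arrays}

\begin{lemma}\label{lem:binary}
If $q=2$, then $n\geq3s-2k$.
\end{lemma}
\begin{proof}
Let $c_A$, for $A\subseteq[n]$, be the Fourier coefficients of the indicator function of $C$. They vanish for $1\leq|A|\leq t$. Let $\kappa_j(d)$ be the coefficient of $z^j$ in $(1-z)^d(1+z)^{n-d}$. It is a polynomial of degree $j$ in $d$, and $\kappa_j(d)=(-1)^d\kappa_{n-j}(d)$ for $d=0,\dots,n$. Among all pairs of words at distance $d$, the proportion lying in $C\times C$ is therefore
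\[
c_\emptyset^2+(-1)^dF(d),\qquad F=\sum_{|A|>t}c_A^2\binom n{|A|}^{-1}\kappa_{n-|A|}.
\]
If $F$ is constant, then $c_A=0$ unless $A=\emptyset$ or $A=[n]$. Then $C$ is a parity code or the whole space, and both are excluded, the latter because $s<t$. So $F$ is nonconstant, of degree less than $n-t$. At most $2(n-t)$ distances are then missing from $C$. Thus $s\geq2t-n$, as required.
\end{proof}

\begin{proposition}\label{prop:short}
We have $n>s^{3/2}$.
\end{proposition}
\begin{proof}
Suppose that $n\leq s^{3/2}$. By Baker, Harman and Pintz \cite{BHP}, the interval $[y-y^{0.525},y]$ contains a prime for every large $y$. So there is a prime $p=M-j$ with $s/50\leq j\leq s/50+s^{0.8}$. Since $n\geq2s-k$, we have $j<m$, $p>s$ and $p>0.98n$. Also $p>q$ by Lemma~\ref{lem:q}.

For an integer $r\in[0,j]$,
\[
\sum_lK_l(r)z^l\equiv(1+(q-1)z)^r(1-z)^{j-r}(1-z^p)\pmod p .
\]
Hence $p\mid K_l(r)$ for $m\leq l\leq s$, and so $p\mid P(r)$. As $M<2p$, at least one of $r$ and $r+p$ is a node.

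There are at most $k/2$ disjoint pairs of consecutive integers among the nodes. Indeed, given $\nu$ such pairs, multiply the factors $x-x_i$ for the paired nodes and $(x-x_i)^2$ for the other nodes. The product has degree $2s-2\nu$, is nonnegative on $\Z$, and vanishes only at the nodes. Its mean at $Y$ is positive, so Lemma~\ref{lem:basic}(1) forces $2s-2\nu\geq t$.

The interval $[0,j]$ contains at least $j/2$ disjoint pairs of consecutive integers. Therefore at least $j/2-k/2\geq k$ nodes lie in $[p,M]$. Let $f=\prod_{x_i<p}(x-x_i)$. Then $(x-p)f^2$ has degree at most $t-1$ and is nonnegative at all nodes, so
\[
p\leq\E\big[Yf(Y)^2\big]\big/\E\big[f(Y)^2\big].
\]
In the orthonormal basis $K_l/\sqrt{h_l}$, multiplication by $x$ is tridiagonal, with entries given by \eqref{eq:rec}. It follows that
\[
p\leq\max_{l\leq s}\frac{M+(q-2)l}{q}+\max_{l\leq s}\frac{2\sqrt{(q-1)l(n-l)}}{q}.
\]
Since $s\leq(n+k)/2$, the first term is at most $(\frac12+O(\delta))n$. The second is at most $\frac{\sqrt2}3n$ if $q\geq3$. If $q=2$, it is at most $(\frac{\sqrt2}3+O(\delta))n$ by Lemma~\ref{lem:binary}. As $\frac12+\frac{\sqrt2}3<0.972$, this contradicts $p>0.98n$.
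\end{proof}

\subsection{An auxiliary polynomial}
Call a polynomial in $\Z[x]$ \textbf{small} if its degree is $O(k)$ and its coefficients have absolute value at most $n^{O(k)}$. Put
\[
U=K_m,\qquad V=K_{m-1},\qquad \mathbf u=(U,V)^\top,\qquad\widetilde{\mathbf u}=(\widetilde K_{M-m},\widetilde K_{M-m+1})^\top,\qquad\xi=1-q .
\]
Applying \eqref{eq:sh1} and \eqref{eq:sh2} with $a=q-1$ and with $a=1/(q-1)$ gives
\[
(M-x)\mathbf u(x+1)=T(x)\mathbf u(x),\qquad\xi(M-x)\widetilde{\mathbf u}(x+1)=T(x)\widetilde{\mathbf u}(x),
\]
where
\[
T(x)=\begin{bmatrix}M-x-m&(q-1)(M-m+1)\\-m&(q-1)(x-m+1)\end{bmatrix}.
\]
By \eqref{eq:rec}, the sequences $j\mapsto K_j$ and $j\mapsto\widetilde K_{M-j}$ satisfy the same three-term recurrence. Together with Lemma~\ref{lem:basic}(2), this recurrence yields small polynomials $A_0,B_0$ with
\[
(A_0,B_0)\mathbf u=G,\qquad(A_0,B_0)\widetilde{\mathbf u}=\widetilde G:=\sum_{j=m}^sg_j\widetilde K_{M-j}.
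\]
For $1\leq j\leq120$ put $(A_j,B_j)=(A_0(x+j),B_0(x+j))\,T(x+j-1)\cdots T(x)$. These polynomials are small, and for $0\leq j\leq 120$
\begin{equation}\label{eq:AB}
(A_j,B_j)\mathbf u=(M-x)_j\,G(x+j),\qquad(A_j,B_j)\widetilde{\mathbf u}=\xi^j(M-x)_j\,\widetilde G(x+j).
\end{equation}

For a vector $\mathbf y=(y_1,y_2)^\top$ over $\Q(x)$, let $J(\mathbf y)=(y_1,\,y_2,\,y_1'y_2-y_1y_2')$. Set
\[
\mathbf y_j=(-B_j,A_j)^\top,\qquad\mathbf a_j=J(\mathbf y_j)=(-B_j,\ A_j,\ A_j'B_j-A_jB_j').
\]
There are $121$ monomials $X_1^aX_2^bX_3^c$ with $a+b+2c=20$. We call their linear combinations over $\Q(x)$ \textbf{forms}. Let $\cD$ be the determinant of the $121\times121$ matrix of the values of these monomials at $\mathbf a_0,\dots,\mathbf a_{120}$. It is a small polynomial.

\begin{lemma}\label{lem:det}
We have $\cD\neq0$. Moreover, $\Delta_{jj'}:=A_jB_{j'}-A_{j'}B_j\neq0$ for $j\neq j'$.
\end{lemma}
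\begin{proof}
Multiplying one $\mathbf y_j$ by $\lambda\in\Q(x)^\times$ multiplies its row of the matrix by $\lambda^{20}$. So the second assertion follows from the first.

For $\Lambda\in GL_2(\Q(x))$, the third coordinate of $J(\Lambda\mathbf y)$ is $\det\Lambda$ times that of $J(\mathbf y)$, plus a quadratic form in $y_1,y_2$ depending only on $\Lambda$. Thus replacing every $\mathbf y_j$ by $\Lambda\mathbf y_j$ amounts to an automorphism of the space of forms, and does not change the rank of the matrix. The determinant of $[\mathbf u\ \widetilde{\mathbf u}]$ has degree $M+1$, so we may take $\Lambda=[\mathbf u\ \widetilde{\mathbf u}]^{-1}$. By \eqref{eq:AB}, $\Lambda\mathbf y_j$ is a nonzero multiple of $(-\xi^j\varphi(x+j),1)^\top$, where $\varphi=\widetilde G/G$. It therefore suffices to show that the Casoratian $\det(\psi_{a,c}(x+j))$ of the $121$ sequences
\[
\psi_{a,c}(x)=\xi^{(a+c)x}\varphi(x)^a\varphi'(x)^c\qquad(a+2c\leq20)
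\]
is nonzero for large integers $x$.

By Proposition~\ref{prop:short}, $\sigma:=\deg\widetilde G-\deg G\geq M-2s>20$. Now $|\psi_{a,c}(x)|$ is asymptotic to a positive constant times $|\xi|^{(a+c)x}x^{\sigma(a+c)-c}$. These orders of growth are pairwise distinct, so no nontrivial linear combination of the sequences vanishes for all large $x$.

Number the sequences $\psi_1,\psi_2,\dots$. The Casoratian of the first $r$ of them is an exponential times a rational function, so it is either eventually zero or eventually nonzero. Suppose that it is eventually zero for some $r$, and take $r$ minimal. For large $x$ there are then $c_l(x)$ with $\psi_r(x+j)=\sum_{l<r}c_l(x)\psi_l(x+j)$ for $0\leq j<r$. Comparing these equations at $x$ and at $x+1$, and using the minimality of $r$, gives $c_l(x+1)=c_l(x)$. This is a linear dependence, a contradiction.
\end{proof}

Put $\varepsilon=10^{-3}$ and $\mathcal E=\sqrt\delta\,s\log n$. By Lemma~\ref{lem:q}, the logarithms of $q^s$, $L$ and $n^k$ are all $O(\mathcal E)$.

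\begin{lemma}\label{lem:W}
There are $W_0,\dots,W_{120}\in\Q[x]$ of degree at most $20(1+\varepsilon)s$, and a nonzero integer $b_0$ with $\log|b_0|=O(\mathcal E)$, such that:
\begin{enumerate}
\item for $j\neq l$, $W_l$ lies in the ideal $\mathfrak a_j$ of $\cR$ generated by $G(x+j)$ and $LG'(x+j)$;
\item for every prime $p$ there is an $l$ with $v_p(W_l)\leq v_p(b_0)-20v_p(m!)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cofactors of $\cD$ give forms $\Phi_l$ with small coefficients such that $\Phi_l(\mathbf a_l)=\cD$ and $\Phi_l(\mathbf a_j)=0$ for $j\neq l$. Let $\Omega_j$ be a nonzero member of $\{A_j,B_j\}$. Put $\Omega=\prod_j\Omega_j^{20}$, $\Theta=U'V-UV'$ and
\[
W_l=L^{10}\,\Omega\,\Phi_l(U,V,\Theta).
\]
Its degree is at most $20m+O(k)\leq20(1+\varepsilon)s$.

(1) Note that $U,V,LU',LV',L\Theta\in\cR$. Write $A=A_j$, $B=B_j$ and $Z=AU+BV$. By \eqref{eq:AB}, both $Z$ and $LZ'$ lie in $\mathfrak a_j$. We have the identities
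\[
AU+BV=Z,\qquad A^2\Theta-(A'B-AB')V^2=Z'AV-Z(AV)' .
\]
Hence $(AU,\,AV,\,A^2L\Theta)\equiv(-BV,\,AV,\,L(A'B-AB')V^2)$ modulo $\mathfrak a_j$. Since $X_3$ occurs in a form to at most the tenth power,
\[
L^{10}A^{20}\Phi_l(U,V,\Theta)\equiv L^{10}V^{20}\Phi_l(\mathbf a_j)=0\pmod{\mathfrak a_j}.
\]
The same computation with the roles of $(A,U)$ and $(B,V)$ exchanged shows that $L^{10}B^{20}\Phi_l(U,V,\Theta)\in\mathfrak a_j$. This proves (1).

(2) The forms $\cD X_1^{20}$ and $\sum_lB_l^{20}\Phi_l$ agree at every $\mathbf a_j$, so they are equal by Lemma~\ref{lem:det}. Therefore
\[
\sum_lB_l^{20}W_l=L^{10}\,\Omega\,\cD\,U^{20}.
\]
The leading coefficient on the right is $b_0/(m!)^{20}$, where $b_0$ is $L^{10}q^{20m}$ times the leading coefficient of the nonzero small polynomial $\Omega\cD$. As $B_l\in\Z[x]$, (2) follows.
\end{proof}

\subsection{Long arrays}
By \eqref{eq:int}, the numbers $y_i=LG'(x_i)=Lq^sP'(x_i)/m!$ are nonzero integers. Let $d_i=\gcd(y_i,N)$. We bound the geometric mean of the $d_i$ from both sides.

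\begin{proposition}\label{prop:upper}
$\displaystyle\frac1s\sum_{i=1}^s\log d_i\leq\Big(\frac13+3\varepsilon\Big)\log N+60\varepsilon\log m!+O(\mathcal E)$.
\end{proposition}
\begin{proof}
For $1\leq i\leq s$ define the integer
\[
b_i=b_0\,L^2q^{2m}(q-1)^{2m+1}g\,\gamma_i\prod_{j\neq j'}\Delta_{jj'}(x_i-j).
\]
The $\Delta_{jj'}$ are nonzero and small, so the set $I_0=\{i:b_i\neq0\}$ misses only $O(k)\leq\varepsilon s$ indices. For $i\in I_0$ we have $\log|b_i|=O(\mathcal E)$.

Fix a prime $p\mid N$. Write $v=v_p$, $\mu=v(m!)$ and $\nu=v(N)$, and put
\[
\theta=\theta_p=\frac1{\varepsilon s}\sum_{i\in I_0}v(b_i),\qquad I=\{i\in I_0:v(b_i)\leq\theta\}.
\]
Then $|I|\geq(1-2\varepsilon)s$, and $v(b_0),v(L)\leq\theta$. Also $\sum_{p\mid N}\theta_p\log p=O(\mathcal E)$.

We claim that for $i\in I$ and $0<|h|\leq120$,
\begin{equation}\label{eq:local}
v(P'(x_i))\leq\mu+\nu+\theta,\qquad v(P(x_i+h))\leq\mu+\theta .
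\end{equation}
The first inequality follows from Lemma~\ref{lem:basic}(4). For the second, write $h=j'-j$ with $0\leq j,j'\leq120$, and let $\tau=x_i-j$. By \eqref{eq:AB}, at $\tau$ the value of $A_jU+B_jV$ is zero and that of $A_{j'}U+B_{j'}V$ is a multiple of $G(x_i+h)$. So $G(x_i+h)$ divides both $\Delta_{jj'}(\tau)U(\tau)$ and $\Delta_{jj'}(\tau)V(\tau)$. Lemma~\ref{lem:gcd} gives $v(G(x_i+h))\leq\theta$, which proves the claim.

By Lemma~\ref{lem:W}, choose $W=W_l$ with $v(W)\leq\theta-20\mu$. Let
\[
\mathcal T=\{x_i-j:\ i\in I,\ 0\leq j\leq120,\ j\neq l\}.
\]
By \eqref{eq:local}, these $120|I|$ integers are distinct, and each $\tau_0\in\mathcal T$ satisfies
\begin{equation}\label{eq:pot}
\sum_{\tau\in\mathcal T\setminus\{\tau_0\}}v(\tau-\tau_0)\leq\nu+120(\mu+\theta).
\end{equation}

For $\tau=x_i-j\in\mathcal T$, consider $W(\tau+LNz)$ as a polynomial in $z$. By the definition of $\cR$, we have $G(x_i+LNz)\equiv0$ and $LG'(x_i+LNz)\equiv y_i$ modulo $N\Z[z]$. So Lemma~\ref{lem:W}(1) gives $W(\tau+LNz)\in d_i\Z[z]$. Factor $W$ over $\overline{\Q}_p$ as a constant times factors $x-\rho$ with $v(\rho)\geq0$ and factors $x/\rho-1$ with $v(\rho)<0$. Gauss's lemma gives
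\[
v(d_i)\leq v\big(W(\tau+LNz)\big)=v(W)+\sum_{\rho:\ v(\rho)\geq0}\min\{v(\tau-\rho),v(LN)\}.
\]

Now sum over $\tau\in\mathcal T$. For a given root $\rho$, let $\tau_0\in\mathcal T$ maximize $v(\tau_0-\rho)$. The term with $\tau=\tau_0$ is at most $v(LN)\leq\nu+\theta$. For every other $\tau$ we have $v(\tau-\rho)\leq v(\tau-\tau_0)$. By \eqref{eq:pot},
\[
120\sum_{i\in I}v(d_i)\leq120|I|(\theta-20\mu)+20(1+\varepsilon)s\,(2\nu+120\mu+121\theta).
\]
Divide by $120s$. Using $|I|\geq(1-2\varepsilon)s$, and $v(d_i)\leq\nu$ for $i\notin I$, we obtain
\[
\frac1s\sum_{i=1}^sv(d_i)\leq\Big(\frac13+3\varepsilon\Big)\nu+60\varepsilon\mu+22\theta .
\]
Multiplying by $\log p$ and summing over $p\mid N$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
$\displaystyle\frac1s\sum_{i=1}^s\log d_i\geq\frac s2\log\frac ns-O(\mathcal E)$.
\end{proposition}
\begin{proof}
Let $r=\lfloor t/2\rfloor\geq s-k$. The Hankel determinant $\det(\E Y^{a+b})_{0\leq a,b<r}$ is the product of the squared norms $j!^2h_jq^{-2j}$ of the monic orthogonal polynomials of degrees $j<r$. By Lemma~\ref{lem:basic}(1) and the Cauchy--Binet formula,
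\[
\prod_{j<r}\frac{j!^2h_j}{q^{2j}}=\sum_{|S|=r}\ \prod_{i\in S}\omega_i\prod_{\substack{i,i'\in S\\i<i'}}(x_i-x_{i'})^2\leq\prod_{i=1}^s|P'(x_i)| .
\]
The inequality holds because the nodes are distinct integers and $\sum_i\omega_i=1$. Since $M-s\geq n/2$, the $j$-th factor on the left is at least $j!\,(n/4q)^j$. Hence
\[
\frac1s\sum_i\log|P'(x_i)|\geq\frac s2\log(sn)-O(\mathcal E).
\]
As $m!\leq s^s$, the mean of $\log|y_i|$ is at least $\frac s2\log\frac ns-O(\mathcal E)$. By Lemma~\ref{lem:basic}(4), $y_i$ divides $NL(q-1)^{m+1}\gamma_i$. Therefore $\log d_i\geq\log|y_i|-O(\mathcal E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delsarte's bound $N\leq R_s(n)$ gives $\log N\leq s\log\frac ns+O(\mathcal E)$. By Proposition~\ref{prop:short}, we have $\log m!\leq2s\log\frac ns$ and $\mathcal E\leq3\sqrt\delta\,s\log\frac ns$. Propositions~\ref{prop:upper} and~\ref{prop:lower} now yield
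\[
\frac12\leq\frac13+123\varepsilon+O(\sqrt\delta).
\]
Since $\frac13+123\varepsilon<0.46$, this is false for small $\delta$.
\end{proof}

\section{Application: tight binary orthogonal arrays}\label{sec:tight}

For tight binary arrays, the symmetry of the Krawtchouk polynomials gives results that need no largeness assumption.

\begin{theorem}\label{thm:tight}
Consider tight $t$-designs in $H(n,2)$ with $t\geq8$.
\begin{enumerate}
\item If $t\equiv0,1\pmod4$ or $t\leq13$, then $n=t+1$.
\item There are only finitely many pairs $(n,t)$ with $n\neq t+1$ for which such a design exists.
\end{enumerate}
\end{theorem}

Fixing one coordinate of a tight $(2e+1)$-design gives a tight $2e$-design of length one less. So it suffices to treat $t=2e$ with $e\geq4$. Let $C$ be such a design. It has degree $e$ by \cite[Theorem~5.21]{D}. Also $N=R_e(n)$, and $M\geq 2e$ because $2^{2e}\mid N$. Apply Lemma~\ref{lem:basic}(2) with $k=0$, and Lemma~\ref{lem:basic}(4) with $k=1$. This gives
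\begin{equation}\label{eq:tight}
K_e=2^eP/e!,\qquad2^eP'(x_i)\ \text{ divides }\ N(e-1)! .
\end{equation}
Since $K_e(M-x)=(-1)^eK_e(x)$, the set of nodes is invariant under $x\mapsto M-x$.

\begin{lemma}\label{lem:two}
The number $M$ is even, and $v_2(M-2e)\geq e+v_2(M)$.
\end{lemma}
\begin{proof}
The primitive idempotents of the Delsarte scheme of $C$ have ranks $\binom nl$, $0\leq l\leq e$, by \cite[Theorem~5.25]{D}. The matrix with entries $(-1)^{n-x(u,w)}/N$ lies in its Bose--Mesner algebra and is an idempotent of rank one. So it is the trivial idempotent, and all distances in $C$ are even. Thus $x_i\equiv M-x_i\equiv n\pmod2$. Hence $M$ is even and all nodes are odd. In particular, $P(0)$ is odd and $2^e\mid P(1)$. Finally, $K_j(0)=(-1)^j\binom Mj$ and \eqref{eq:sh1} give $MP(1)=(M-2e)P(0)$.
\end{proof}

Write $M=2\mu$.

\begin{proposition}\label{prop:even}
If $e$ is even, then $n=2e+1$.
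\end{proposition}
\begin{proof}
Let $e=2r$, so that $r\geq2$. The generating function gives $K_e(\mu)=(-1)^r\binom\mu r\neq0$.

Suppose that a prime $p>e$ divides $\binom\mu r$. By \eqref{eq:tight}, $p\mid\mu-x_i$ for some node $x_i\neq\mu$. Then $x_i$ and $M-x_i$ are distinct nodes congruent modulo $p$. So $p\mid P'(x_i)$, and hence $p\mid N$. But $\mu\equiv j\pmod p$ for some $0\leq j<r$, and therefore $N\equiv R_e(2j+1)=2^{2j+1}\pmod p$. This contradiction shows that no prime factor of $\binom\mu r$ exceeds $2r$.

Assume that $\mu\neq e$. By Lemma~\ref{lem:two}, $4\mid M$, and then $\mu\equiv e\pmod{2^{e+1}}$. In particular, $\mu>2^{2r+1}$. Every prime power dividing $\binom\mu r$ divides one of $\mu,\mu-1,\dots,\mu-r+1$. So the $2$-part of $\binom\mu r$ is at most $2r$, and each odd prime contributes at most $\mu$. Let $\ell$ be the number of odd integers in $[1,2r]$ that are not prime. Then
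\[
\frac{\mu^r}{2\,r!}\leq\binom\mu r\leq2r\mu^{r-\ell},\qquad\text{so}\qquad\mu^\ell\leq4r\cdot r! .
\]
For $r=2$ and $r=3$ this reads $\mu\leq16$ and $\mu\leq72$, contrary to $\mu>2^{2r+1}$. Let $r\geq4$. Counting $1,9,15,21,\dots$ gives $\ell\geq(r-1)/3$, whence $4^\ell\geq r$. Then $\mu^\ell>2r^r\geq4r\cdot r!$, again a contradiction.
\end{proof}

For fixed $e$, finiteness results like the next one also follow from the study of integral zeros of Krawtchouk polynomials; compare \cite{KL}. The direct argument gives an explicit bound for $e=5$.

\begin{proposition}\label{prop:odd}
For each odd $e\geq5$ there are only finitely many possible $n$. If $e=5$, then $n=11$.
\end{proposition}
\begin{proof}
Here $\mu$ is a node. Differentiating the generating function in $x$ gives
\[
K_e'(\mu)=\kappa(M):=2\sum_{i=0}^{(e-1)/2}\frac{(-1)^i}{e-2i}\binom{M/2}i .
\]
By \eqref{eq:tight}, $R_e(M+1)/(e\kappa(M))$ is an integer. If this holds for infinitely many $M$, then $\kappa(M)$ divides $R_e(M+1)$ in $\Q[M]$. Now $\kappa(0)>0>\kappa(2)$, so $\kappa$ has a zero in $(0,2)$. However, $R_e(y)>0$ for $1<y<3$. Indeed, the terms $\binom yi$ with $i\leq2$ sum to more than $2$, and the remaining terms alternate in sign, decrease in absolute value, and have absolute value at most $1$. This proves the first assertion.

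For $e=5$ put $y=n+1$ and $D=60\kappa(M)=15y^2-110y+184$. Then $D\mid12N$ and
\[
120N=yD+y^3(y^2-10y+40).
\]
So $D$ divides $y^3(y^2-10y+40)$. The number $\gcd(D,y)$ divides $184$. Moreover, $D-15(y^2-10y+40)=8(5y-52)$ and $5D\equiv3312\pmod{5y-52}$, so $\gcd(D,y^2-10y+40)$ divides $8\cdot3312$. Hence $D\leq184^3\cdot8\cdot3312$, which gives $n<10^6$. Result~\ref{res:tight}(2) now shows that $n=11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Part (1) follows from Proposition~\ref{prop:even} and the case $e=5$ of Proposition~\ref{prop:odd}. If $e\geq s_0$, then $C$ is a parity code by Theorem~\ref{thm:main}, and tightness gives $n=2e+1$. Propositions~\ref{prop:even} and~\ref{prop:odd} cover the finitely many smaller values of $e$, which proves (2).
\end{proof}

\begin{remark}
Theorem~\ref{thm:tight} also restricts the equality cases in Result~\ref{res:GS}. Suppose that $t=2s-1$ and $x_1=0$. Then $g_s=s$, and $G(0)=0$ gives $g_{s-1}=n-s$. By \eqref{eq:size}, $N=R_{s-1}(n)+\binom{n-1}{s-1}(q-1)^s=qR_{s-1}(n-1)$, so $C$ is tight. Combining this with Result~\ref{res:tight}(1), we see that unless $q=2$ and $n\leq2s+1$, the lower bound in Result~\ref{res:GS} is strict for every odd $s\geq5$, and the upper bound is strict for every even $s\geq4$.
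\end{remark}

\end{document}
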